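\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{Large surgeries, $d$-invariants and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy proved that if $S^3_{p/q}(K)$ is an $L$-space bounding a sharp 4-manifold and $p/q\geq 4g(K)+4$, then this manifold and the slope determine the Alexander polynomial and genus of $K$. We give a short proof which needs no sharp 4-manifold and no lattices. It shows that, for an arbitrary knot, any surgery of slope at least $4g_4(K)+4$ determines the invariants $V_k(K)$. We also recover McCoy's theorem that every slope $p/q\geq\frac{43}{4}(rs-r-s)$ is characterizing for the torus knot $T_{r,s}$.
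\end{abstract}
\maketitle

\section{Introduction}
Let $S^3_{p/q}(K)$ be the result of $p/q$-surgery on a knot $K\subset S^3$, where $p$ and $q$ are coprime positive integers. We write $g(K)$ for the genus of $K$, $g_4(K)$ for its smooth slice genus, and $\cong$ for orientation-preserving homeomorphism. Our purpose is to give a short proof of the following result.

\begin{thm}\label{thm:alex}
Let $K$ and $K'$ be knots for which $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ is an $L$-space. If $p/q\geq 4g(K)+4$, then
\[\Delta_K(t)=\Delta_{K'}(t)\quad\text{and}\quad g(K)=g(K').\]
\end{thm}

McCoy proved this under the additional assumption that the $L$-space bounds a sharp 4-manifold \cite[Theorem~1.1]{McC21}. He used the changemaker theorem of Greene and Gibbons \cite{Gre15,Gib15} to embed the intersection form of that manifold in a diagonal lattice, and then analysed the possible embeddings. He later obtained the same conclusion without sharpness, under the stronger hypothesis $p\geq 12+4q^2-2q+4qg(K)$ \cite[Theorem~1.8]{McC20}. We deduce Theorem~\ref{thm:alex} from a statement about the concordance invariants $V_k$ which holds for all knots.

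\begin{thm}\label{thm:V}
If $S^3_{p/q}(K)\cong S^3_{p/q}(K')$ and $p/q\geq 4g_4(K)+4$, then $V_k(K)=V_k(K')$ for every $k\geq0$.
\end{thm}

The proof runs as follows. The $d$-invariants of $S^3_{p/q}(K)$ lie on $q$ parabolas, except near the ends of these parabolas, where they are lowered by the $V_k$. An inequality of Rasmussen prevents them from being lowered past the vertex of the lowest parabola. As a result, the change of ${\rm spin}^c$ labels induced by the homeomorphism cannot move points of that parabola outwards. This change of labels is also an involution which reverses the sign of $V_k(K)-V_k(K')$, so that difference must vanish.

Rasmussen introduced his inequality to rule out lens space surgeries of slope at least $4g(K)+4$ on non-trivial knots \cite{Ras04}. Naseri Sadr has studied the definite fillings of integer surgeries beyond the threshold $4g_4(K)+4$ \cite{Nas24}. The idea of studying the affine change of labels through $d$-invariants modulo 2, which we use in Lemma~\ref{lem:involution}, is taken from \cite[Section~3]{McC20}.

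A slope $p/q$ is {\em characterizing} for $K$ if $K$ is the only knot whose $p/q$-surgery is $S^3_{p/q}(K)$. Ni and Zhang showed that slopes greater than $\frac{30}{67}(r^2-1)(s^2-1)$ are characterizing for $T_{r,s}$ \cite{NZ14}. The main application in \cite{McC21} was the following improvement.

\begin{thm}[McCoy]\label{thm:torus}
If $r>s>1$, then every slope $p/q\geq\frac{43}{4}(rs-r-s)$ is characterizing for the torus knot $T_{r,s}$.
\end{thm}

To supply the necessary 4-manifolds, McCoy showed that bounding a sharp 4-manifold persists as the slope increases \cite[Theorem~1.2]{McC21}. We neither use nor reprove that result. In Section~\ref{sec:char} we derive Theorem~\ref{thm:torus} directly from Theorem~\ref{thm:alex}, by the geometric argument of \cite{NZ14,McC21}.

\section{The $d$-invariants of large surgeries}\label{sec:d}
Throughout this section and the next, we set $g=g_4(K)$ and assume that
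\[\delta:=p-(4g+4)q\geq 0.\]

\subsection{Calculating $d$-invariants}
Knot Floer homology assigns to $K$ a non-increasing sequence of non-negative integers $V_k=V_k(K)$, $k\geq0$. The proof of Theorem~\ref{thm:V} uses three published facts.

First, the ${\rm spin}^c$-structures on $S^3_{p/q}(K)$ have an affine labelling by $\Z/p\Z$ (\cite{OS11}; see \cite[Section~3.3]{NZ14}). Here {\em affine} means that $i\mapsto i+1$ is the action of a generator of $H^2(S^3_{p/q}(K))$. Writing $L(p,q)$ for $p/q$-surgery on the unknot, the formula of Ni and Wu \cite[Proposition~1.6]{NW15} states that for $0\leq i<p$,
\begin{equation}\label{eq:NW}
d(S^3_{p/q}(K),i)=d(L(p,q),i)-2\max\bigl\{V_{\lfloor i/q\rfloor},V_{\lfloor (p+q-1-i)/q\rfloor}\bigr\}.
\end{equation}
Second, Ozsv\'ath and Szab\'o \cite[Proposition~4.8]{OS03} show that for $0\leq i<p+q$,
\begin{equation}\label{eq:OS}
d(L(p,q),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(L(q,p),i),
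\end{equation}
where the last term depends only on $i$ modulo $q$. Third, Rasmussen \cite[Theorem~2.3]{Ras04} shows that
\begin{equation}\label{eq:Ras}
V_k=0\ \text{ for } k\geq g,\qquad V_k\leq\Bigl\lceil\frac{g-k}{2}\Bigr\rceil\ \text{ for } 0\leq k<g.
\end{equation}
(His $h_k$ is the $V_k$ of the mirror, which has the same slice genus.)

We centre the labels by putting $N=(p+q-1)/2$ and $y=i-N$. Thus
\[D(y):=d(S^3_{p/q}(K),y+N)\]
is a $p$-periodic function on $N+\Z$. Let
\[I=\{y\in N+\Z : |y|\leq N\}\quad\text{and}\quad \kappa(y)=\Bigl\lfloor\frac{N-|y|}{q}\Bigr\rfloor\ \text{ for } y\in I.\]
The set $I$ corresponds to the range $0\leq i<p+q$, so it meets every class modulo $p$. Equation \eqref{eq:NW} holds on the whole of this range, since for $p\leq i<p+q$ the maximum is $V_0$ at both $i$ and $i-p$. Combining it with \eqref{eq:OS} gives
\begin{equation}\label{eq:D}
D(y)=\frac{y^2}{pq}+b(y)-2V_{\kappa(y)}\qquad\text{for } y\in I,
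\end{equation}
where $b$ is a $q$-periodic function on $N+\Z$ which does not depend on $K$. Let $\beta$ be the minimum value of $b$.

\subsection{A lower bound}
If $V_{\kappa(y)}=0$, then \eqref{eq:D} gives $D(y)\geq\beta+y^2/(pq)$. The next lemma deals with the remaining labels.

\begin{lem}\label{lem:lower}
Suppose that $y\in I$ and $V_{\kappa(y)}>0$.
\begin{enumerate}
\item[(i)] If $\delta>0$, then $D(y)>\beta+q/p$.
\item[(ii)] If $\delta=0$, then $q=1$ and $D(y)\geq\beta+(p/2-|y|)^2/p$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in\frac{q-1}{2}+\Z$, let $\res{x}$ be the representative of $x$ modulo $q$ with $|\res{x}|<q/2$, and define
\[A(x)=\tfrac12\bigl(b(x+p/2)+b(x-p/2)\bigr).\]
The two points $\res{x}\pm p/2$ lie in $I$ and have $\kappa=0$. They differ by $p$, so $D$ takes the same value at both. Comparing the two expressions for this value given by \eqref{eq:D}, we find
\begin{equation}\label{eq:b}
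b(x\pm p/2)=A(x)\mp\res{x}/q.
\end{equation}

Now let $k=\kappa(y)$ and write $y=x\pm p/2$, where $\pm y\geq0$. Then $\mp x=N-|y|-\frac{q-1}{2}=kq\mp\res{x}$. Substituting into \eqref{eq:D} and using \eqref{eq:b} gives
\[D(y)=\frac{p}{4q}+\frac{x^2}{pq}+A(x)-k-2V_k.\]
As $V_k>0$, \eqref{eq:Ras} shows that $g\geq1$ and $k+2V_k\leq g+1$. Hence
\[D(y)\geq\frac{\delta}{4q}+\frac{x^2}{pq}+A(x).\]
If $\delta=0$, then $q=1$ by coprimality, and (ii) follows because $A\geq\beta$.

If $\delta>0$, choose $u$ at which the periodic function $A$ is least. By \eqref{eq:b},
\[0\leq A(u+p)+A(u-p)-2A(u)=\frac{\res{u-p}-\res{u+p}}{q}.\]
This forces $|\res{u}|+\delta\geq q/2$. Indeed, $p\equiv\delta\pmod q$, so otherwise we would have $\res{u\pm p}=\res{u}\pm\delta$ and the right-hand side would be negative. Since \eqref{eq:b} also gives $A(u)\geq\beta+|\res{u}|/q$, we obtain
\[D(y)\geq\frac{\delta}{4q}+A(u)\geq\beta+\frac{|\res{u}|+\delta}{4q}\geq\beta+\frac18.\]
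Finally, $p/q>4g+4\geq8$, which proves (i).
\end{proof}

\section{The Alexander polynomial}\label{sec:alex}
Suppose now that $S^3_{p/q}(K)\cong S^3_{p/q}(K')$. Write $V'_k$ and $D'$ for the invariants of $K'$. They satisfy \eqref{eq:D} with the same function $b$, and in particular $D'\equiv D\pmod 2$.

\subsection{Comparing the labellings}
Since both labellings are affine, the homeomorphism induces a bijection $\phi$ of $(N+\Z)/p\Z$ such that
\[D'=D\circ\phi\quad\text{and}\quad\phi(y+1)=\phi(y)+a\]
for some positive integer $a$ coprime to $p$.

\begin{lem}\label{lem:involution}
The map $\phi$ is an involution.
\end{lem}
\begin{proof}
By \eqref{eq:D}, we have
\begin{equation}\label{eq:step}
D(y+q)-D(y)\equiv\frac{2y+q}{p}\pmod 2
\end{equation}
for the $p$ consecutive labels $-N\leq y\leq N-q$, and hence for all $y$. The same is true of $D'$. Computing $D'(y+q)-D'(y)=D(\phi(y)+aq)-D(\phi(y))$ in $a$ steps of length $q$, we get
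\[\frac{2y+q}{p}\equiv\frac{2a\phi(y)+a^2q}{p}\pmod 2.\]
Comparing this at $y$ and $y+1$ shows that $a^2\equiv1\pmod p$. So $\phi^2$ is translation by some integer $t$. As $D\circ\phi=D'\equiv D\pmod2$, this translation preserves $D$ modulo 2. Now \eqref{eq:step} gives $2t/p\equiv0\pmod2$, that is, $t\equiv0\pmod p$.
\end{proof}

\begin{lem}\label{lem:inwards}
There is $k_0\geq0$ with the following properties.
\begin{enumerate}
\item[(i)] $V_k=V'_k=0$ for all $k\geq k_0$.
\item[(ii)] For each $0\leq k<k_0$, there are $y,z\in I$ such that $\kappa(y)=k$, $z$ represents $\phi(y)$, and $|z|\leq|y|$.
\end{enumerate}
\end{lem}
\begin{proof}
First suppose that $\delta>0$. Choose $y_0\in[0,q)$ with $b(y_0)=\beta$, and put $y_m=y_0+mq$. For $m\in\{0,-1\}$, let $z_m\in I$ represent $\phi(y_m)$. Since $|y_m|\leq q$, we have
\[D(z_m)=D'(y_m)=\beta+\frac{y_m^2}{pq}-2V'_{\kappa(y_m)}\leq\beta+\frac qp.\]
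Lemma~\ref{lem:lower}(i) shows that $V_{\kappa(z_m)}=0$, so $D(z_m)\geq\beta+z_m^2/(pq)$. Therefore
\[z_m^2+2pqV'_{\kappa(y_m)}\leq y_m^2\leq q^2.\]
It follows that $|z_0|\leq y_0$, $|z_{-1}|\leq q-y_0$ and $V'_{\kappa(y_0)}=0$.

Take $k_0=\kappa(y_0)$. As $N-y_0>(p-q-1)/2\geq gq$, we have $k_0\geq g$, and so (i) holds. For $1\leq m\leq k_0$, the point $y_m$ lies in $I$ and has $\kappa(y_m)=k_0-m$. Because $\phi$ is affine, $\phi(y_m)$ is represented by $z_m=z_0+m(z_0-z_{-1})$, and
\[|z_m|\leq|z_0|+m(|z_0|+|z_{-1}|)\leq y_0+mq=y_m.\]
This proves (ii).

Now suppose that $\delta=0$. Then $q=1$, $p=4g+4$, $\kappa(y)=p/2-|y|$, and $b$ is constant. Let $\rho(z)$ be the distance from $z$ to $\frac p2\Z$. By \eqref{eq:D} and Lemma~\ref{lem:lower}(ii), $D(z)\geq\beta+\rho(z)^2/p$ for every $z$. On the other hand, $D(\phi(y))=D'(y)\leq\beta+y^2/p$ for $y\in I$. Thus $\rho(\phi(0))=0$ and $\rho(\phi(1))\leq1$. Since $a$ is coprime to $p$, it follows that $\phi(y)\equiv\pm y\pmod{p/2}$ for all $y$.

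Take $k_0=g$. For $0\leq k\leq g$, let $y=p/2-k$ and let $z\in I$ represent $\phi(y)$. Then $|z|$ is either $y$ or $k$. As $k<y$, this proves (ii). When $k=g$ we have $y=g+2$, and $|z|=g$ is impossible, because \eqref{eq:D} would then give
\[0=D'(y)-D(z)\equiv\frac{(g+2)^2-g^2}{p}=1\pmod2.\]
So in this case $|z|=y$ and $D'(y)=D(z)=D(y)$. This says that $V'_g=V_g=0$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $e_k=V_k-V'_k$, so that $D'(y)-D(y)=2e_{\kappa(y)}$ on $I$. Suppose that some $e_k$ is non-zero. By Lemma~\ref{lem:inwards}(i) there is a largest such $k$, and $k<k_0$. Take $y$ and $z$ as in Lemma~\ref{lem:inwards}(ii), so that $\kappa(z)\geq\kappa(y)=k$. Since $\phi$ is an involution, it interchanges $D$ and $D'$, and hence
\[e_{\kappa(z)}=-e_k\neq0.\]
The maximality of $k$ now forces $\kappa(z)=k$. Then $e_k=-e_k$, which is a contradiction.
\end{proof}

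\subsection{$L$-space knots}
Write the Alexander polynomial of $K$ as $\Delta_K(t)=\sum_jc_jt^j$, with $c_{-j}=c_j$ and $\Delta_K(1)=1$. If some positive surgery on $K$ is an $L$-space, then $g(K)$ is the degree of $\Delta_K$ \cite{OS04,OS05}, and
\[V_k=\sum_{j\geq1}jc_{k+j}\qquad\text{for all } k\geq0\]
(\cite{OS11}; see also \cite[Section~3]{NZ14}).

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
As $g_4(K)\leq g(K)$, Theorem~\ref{thm:V} shows that $K$ and $K'$ have the same $V_k$. Both knots have a positive $L$-space surgery. For such a knot, $c_j=V_{j-1}-2V_j+V_{j+1}$ for $j\geq1$, and the normalisation determines $c_0$. Hence $\Delta_K=\Delta_{K'}$, and comparing degrees gives $g(K)=g(K')$.
\end{proof}

\begin{rem}
The bound in Theorem~\ref{thm:alex} cannot be lowered to $4g(K)+1$. The knots $T_{11,2}$ and $T_{5,4}$ have genera 5 and 6, yet 21-surgery on each gives the same lens space \cite[Example~1.1]{NZ14}.
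\end{rem}

\section{Characterizing slopes}\label{sec:char}
We recall the three geometric results used in \cite{NZ14} and \cite{McC21}. In each of them, $p$ and $q$ are any coprime positive integers.
\begin{enumerate}
\item[(a)] Let $T_{m,n}$ be a non-trivial torus knot and let $\ell=|p-qmn|$. If $\ell\leq1$, then $S^3_{p/q}(T_{m,n})$ is reducible or a lens space. Otherwise it is Seifert fibred over $S^2$ with three exceptional fibres, of orders $|m|$, $|n|$ and $\ell$ \cite{Mos71}. In the latter case the manifold is irreducible, is not a lens space, contains no incompressible torus, and determines the three orders \cite[Chapter~VI]{Jac80}.
\item[(b)] If $J$ is a hyperbolic knot and $S^3_{p/q}(J)$ is not hyperbolic, then $p<\frac{43}{4}(2g(J)-1)$ \cite[Lemma~2.2]{NZ14}.
\item[(c)] Let $K$ be a satellite knot such that $S^3_{p/q}(K)$ is irreducible and contains no incompressible torus. Then $K$ has a non-trivial companion $J$, which is not itself a satellite, such that $S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(J)$. Here the winding number $w$ is at least 2 and is coprime to $p$ (\cite{Gab89}; see the proof of \cite[Proposition~2.5]{NZ14}). Moreover, $g(J)<g(K)$ by Schubert's inequality $g(K)\geq wg(J)$ \cite{Sch53}.
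\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $Y=S^3_{p/q}(T_{r,s})$ and suppose that $Y\cong S^3_{p/q}(K)$. Put $h=rs-r-s=2g(T_{r,s})-1\geq1$. Since $T_{r,s}$ has a positive lens space surgery and $p/q\geq h$, the manifold $Y$ is an $L$-space \cite{OS11}. We also have $p/q\geq\frac{43}{4}h>2h+6=4g(T_{r,s})+4$. Theorem~\ref{thm:alex} therefore gives $g(K)=g(T_{r,s})$.

Using $h\geq r-2$, $s\leq r-1$ and $r\geq3$, we find
\[\frac pq-rs\geq\frac{39}{4}h-(r+s)\geq\frac{31r-74}{4}>r.\]
So, by (a), $Y$ is Seifert fibred with exceptional fibres of orders
\begin{equation}\label{eq:orders}
s<r<p-qrs.
\end{equation}

If $K$ is a satellite, let $J$ be the companion given by (c). Otherwise let $J=K$. In both cases $J$ is non-trivial and is not a satellite, and $Y\cong S^3_{p/q'}(J)$ for some $q'>0$ coprime to $p$. Furthermore, $g(J)\leq g(T_{r,s})$, with equality only when $J=K$. As $p\geq\frac{43}{4}h\geq\frac{43}{4}(2g(J)-1)$, (b) shows that $J$ is not hyperbolic. Hence $J$ is a torus knot \cite{Thu82}, say $J=T_{m,n}$ with $|m|>|n|>1$.

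By (a), $|m|$ and $|n|$ are two of the numbers in \eqref{eq:orders}, so $|m|\geq r$ and $|n|\geq s$. Since
\[(|m|-1)(|n|-1)=2g(J)\leq(r-1)(s-1),\]
equality holds throughout. Thus $K=J$ is $T_{r,s}$ or its mirror. For the mirror, the third exceptional fibre would have order $p+qrs$, contrary to \eqref{eq:orders}. Therefore $K=T_{r,s}$.
\end{proof}

\end{document}
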